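# Time-ordered free energy at any horizon: A synchronization approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can the work available to a causal agent from a long, correlated stream of quantum states be computed with a guaranteed error? Huang *et al.* defined this quantity, the time-ordered free energy (TOFE), and optimized it over prescribed finite sets of beliefs and actions in time linear in the stream length $L$. Here we show that knowing the initial state of a hidden Markov source is worth only a sublinear amount of work, with a bound independent of the transition probabilities. For a fixed number of latent states and a fixed system dimension, this yields an algorithm that finds the TOFE per step within $\varepsilon$, over all causal strategies and extraction bases, in time polynomial in $1/\varepsilon$ and $\log L$. It also finds the asymptotic rate and a near-optimal finite-memory agent. The same bound lets an agent approach the TOFE of an unknown source from a single stream. When the number of latent states is part of the input, approximating the rate is PSPACE-hard, even for qubits.

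---

*Introduction*—An information engine turns patterns in its input into work [1]. To do so, it must keep track of its place in the pattern. With a classical tape, an engine that loses its place can still read every symbol. A quantum engine may not be able to. Suppose each qubit carries a bit that determines the basis of the next qubit. One wrong choice of basis then destroys the information needed for the following choice.

Huang *et al.* [2], building on Ref. [3], introduced the TOFE as the most work that a sequential agent with classical memory can extract from such a stream. Their main theorem gives a dynamic program that takes time $O(L)$ for given finite sets of beliefs and actions. They approach the continuous problem by refining these sets, and the asymptotic rate by finite-horizon runs, without an error bound for either step.

General results on partially observable Markov decision processes do not close this gap. Grid methods control the error at a fixed horizon [4], but their cost grows with that horizon. The long-run value exists [5] and finite memory approaches it [6], yet approximating it is undecidable in general [7]. Known guarantees use extra structure, such as positive transition probabilities [8], a Doeblin condition [9], or signals that reveal the state [10]. A quantum source need have none of these.

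We ask *how much work an agent loses by not knowing the state of the source*. We bound this loss for every finite source, using two features of work extraction: the agent cannot influence the source, and it sees how much work it obtains. The bound leads to a certified algorithm whose cost is polylogarithmic in $L$, and to an agent that needs no description of the source.

*Framework*—We use the model of Ref. [2], with a degenerate Hamiltonian and $k_BT=1$. The source has $n$ latent states and emits systems of dimension $d\ge2$. It moves from $s$ to $s'$ and emits $\sigma^{(x)}$ with probability $\mathsf T^{(x)}_{ss'}$. Write

$$\Omega_{ss'}=\sum_x\mathsf T^{(x)}_{ss'}\sigma^{(x)},\qquad \mathsf T_{ss'}=\operatorname{tr}\Omega_{ss'},\qquad \bar{\mathsf T}_m=\frac1m\sum_{t=0}^{m-1}\mathsf T^t,$$

and let $\Pi=\lim_m\bar{\mathsf T}_m$. Distributions are row vectors, and $e_s$ is the point mass at $s$.

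An action $a$ is the extraction protocol [11] tailored to a target state $\sum_i\lambda_i|\psi_i\rangle\langle\psi_i|$. From latent state $s$, it gives outcome $i$ and next state $s'$ with probability $\mathsf T^{a,i}_{ss'}$, and yields work $w_i$, where

$$\mathsf T^{a,i}_{ss'}=\langle\psi_i|\Omega_{ss'}|\psi_i\rangle,\qquad w_i=\ln(d\lambda_i).\tag{1}$$

The agent reads $i$ from the work value. As in Ref. [2], equal eigenvalues can be separated at arbitrarily small cost. Since $\sum_i\mathsf T^{a,i}=\mathsf T$, the law of the latent path does not depend on the actions.

The TOFE $F_L(\mu)$ is the supremum of the expected work over $L$ steps, for initial distribution $\mu$, over all causal strategies. Private randomness does not change it. Its rate is $f(\mu)=\lim_L F_L(\mu)/L$.

*Cost of synchronization*—An agent that is told the initial latent state can extract

$$G_L(\mu)=\sum_s\mu_sF_L(e_s).$$

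We call $J_L=\sup_\mu[G_L(\mu)-F_L(\mu)]$ the *cost of synchronization*.

If the emitted states commute, their common eigenbasis is optimal. The gap is then the mutual information between the initial state and the outcomes, so $J_L\le\ln n$. This underlies Birch's bounds on entropy rates [12]. For noncommuting states, synchronization depends on how the agent measures [13], and we will see that $J_L$ can diverge. It nevertheless obeys a uniform bound.

**Theorem 1.** *For every source and every $L\ge2$,*

$$J_L\le65\,n\ln(dL)\,L^{1-1/(25n)}.\tag{2}$$

*The rate exists, and with $\pi=\mu\Pi$ it satisfies, for every $B\ge1$,*

$$F_B(\pi)/B\;\le\; f(\mu)\;\le\; G_B(\pi)/B.\tag{3}$$

*If $\mathsf T$ is irreducible and $\bar{\mathsf T}_m\ge\Pi/2$ entrywise, then for $B\ge2$,*

$$\frac{G_B(\pi)}{B}-f\le2\ln(dB)\sqrt{\frac{nm}{B}}+\frac2B.\tag{4}$$

Equation (2) allows reducible, periodic and arbitrarily slowly mixing sources. Equation (4) gives a square-root rate in terms of a mixing parameter $m$, which is finite for every irreducible chain.

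The proof, in Appendices A–C, constructs an agent that guesses the latent state and imitates the informed agent. It abandons a guess as soon as its work falls behind a target rate. A wrong guess therefore costs little, while a right guess earns enough on average to pay for many wrong ones. For a general source, the agent does this at a time scale on which every transition mechanism has either equilibrated or barely acted.

The closest earlier idea is that of Feige, Koren and Tennenholtz [14]. They compete with stateful policies by guessing a state, checking rewards against a threshold, and choosing a suitable time scale. For arbitrary reward sequences they obtain regret $O(L\log\log L/\log^{1/4}L)$ and prove a lower bound of order $L/\log^{3/2}L$. Such rates would require horizons exponential in a power of $1/\varepsilon$. We obtain a power law by using the Markov structure of the source and a last-passage count of the gain from a right guess.

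*Policy optimization*—Theorem 1 implies that an agent can erase its belief every $B$ steps at little cost, where $B$ depends only on $n$, $d$ and the desired accuracy. One block then needs to be optimized, once.

**Theorem 2.** *Given a source and initial distribution specified by $b$ bits of rational data, an accuracy $\varepsilon\in(0,1)$, and a horizon $L$, a deterministic algorithm computes $F_L(\mu)/L$ within $\varepsilon$ in time*

$$(nd/\varepsilon)^{O(n^2+nd^2)}\,\mathrm{poly}(b,\log L).$$

*It computes $f(\mu)$ within $\varepsilon$ in the same time without the dependence on $L$. It also outputs an agent with $O(n^2\log(nd/\varepsilon))$ bits of memory whose expected work per step is within $\varepsilon$ of optimal.*

The proof is in Appendix D. The error is measured against the TOFE itself, with no restriction on beliefs or bases. For fixed $n$ and $d$, Theorem 2 is a fully polynomial additive approximation scheme. Equation (3) also allows the computation to stop early, once its two sides agree to the required accuracy.

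*Unknown sources*—Reference [2] asks what happens when the source must itself be learned. Lumbreras *et al.* [15] obtain square-root regret when the source restarts in independent episodes and satisfies an observability condition. Because Eq. (2) is uniform over sources, we can remove both assumptions, at the price of a weaker exponent.

**Corollary 1.** *There is a universal $c>0$ with the following property. For every $n,d,L$, a single agent extracts expected work at least*

$$F_L(\mu)-O_{n,d}\big(L^{1-c/(n^3d^2)}\big)$$

*from every source with at most $n$ latent states and every $\mu$.*

The proof is also in Appendix D.

*Computational limits*—The running time in Theorem 2 grows quickly with $n$. Unless $\mathrm P=\mathrm{PSPACE}$, it cannot be made polynomial in both $n$ and $1/\varepsilon$.

**Theorem 3.** *Approximating $f$ within $\varepsilon$, with $1/\varepsilon$ in unary, is PSPACE-hard for qubit sources that emit only $|0\rangle,|1\rangle,|+\rangle,|-\rangle$. For irreducible sources supplied with a unary $m$ such that $\bar{\mathsf T}_m\ge\Pi/2$, the problem is PSPACE-complete.*

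The standard hardness proof for partially observable control [16] lets actions steer the hidden state, which is impossible here. In Appendix E, the choice between two complementary bases instead plays the role of a truth assignment.

*Perturbed coin*—The classical bound $J_L\le\ln n$ already fails for the perturbed coin of Ref. [2]. Take flip probability zero, and let the two latent states emit qubits with Bloch vectors $(0,0,\frac12)$ and $(\frac12,0,\frac12)$. The best basis for the first state gives identical statistics on both. An agent must therefore keep paying to check that it has not been misled. Appendix F shows that

$$J_L\ge\big(\tfrac18-o(1)\big)\ln L.\tag{5}$$

*Discussion*—The TOFE per step of any finite hidden Markov source can be computed to a guaranteed accuracy, at any horizon, and approached with a memory that does not grow with the stream. The argument extends beyond quantum sources. Proposition 1 below holds for every partially observable decision process with action-independent transitions and observed, bounded rewards. With finitely many actions, the long-run value of any such process can therefore be approximated effectively.

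Our constants are not optimized, and the worst-case block lengths are far from practical. A wide gap remains between Eqs. (2) and (5). In particular, we do not know whether the exponent in Eq. (2) can be made independent of $n$. We have also kept the degenerate Hamiltonian and the extraction protocols of Ref. [2]. The control costs that arise for nondegenerate Hamiltonians remain to be included.

## Appendix A: Guessing the Latent State

### 1. Bounded rewards

Work is unbounded below, so we first truncate it. For $0<\kappa\le\frac12$, call an action *$\kappa$-truncated* if all $\lambda_i\ge\kappa/d$. Replacing $\lambda_i$ by $(1-\kappa)\lambda_i+\kappa/d$ preserves the outcome statistics and loses at most $-\ln(1-\kappa)\le2\kappa$ per step.

Truncated work lies in $[\ln\kappa,\ln d]$. Put $\Delta=\ln(d/\kappa)$ and define the reward $r=(w-\ln\kappa)/\Delta\in[0,1]$. Let $V_L(\eta)$ be the optimal expected total reward with truncated actions, and let $U_L(\eta)=\sum_s\eta_sV_L(e_s)$. Then

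$$0\le F_L(\eta)-L\ln\kappa-\Delta V_L(\eta)\le2\kappa L,\tag{A1}$$

and the same holds for $G_L$ and $U_L$.

The rest of this appendix and Appendix B use only two facts. The matrices $\mathsf T^{a,i}$ are nonnegative and sum over $i$ to $\mathsf T$, and the reward is a function of $(a,i)$ with values in $[0,1]$. To *idle* means to play an arbitrary fixed action.

We have $V_L\le U_L$ and

$$V_{L+L'}(\eta)\ge V_L(\eta)+V_{L'}(\eta\mathsf T^L),\qquad U_{L+L'}(\eta)\le U_L(\eta)+U_{L'}(\eta\mathsf T^L).\tag{A2}$$

For the first inequality, discard the history at time $L$. For the second, reveal the latent state at time $L$. In both cases that state has law $\eta\mathsf T^L$, whatever the actions. The same inequalities hold for $F$ and $G$.

Below, $\|\cdot\|$ is the $\ell_1$ norm for row vectors and the largest absolute row sum for matrices. For distributions $\eta,\eta'$ and a function $g$ with values in $[0,B]$, we use $|\eta g-\eta'g|\le B\|\eta-\eta'\|/2$.

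### 2. Probes

The *surplus* of a sequence of steps at target $\theta$ is the sum of $r-\theta$ over those steps.

**Lemma 1.** *Suppose $U_B(\pi)>(\theta+\varepsilon)B$, where $\pi$ is any distribution, $\theta\in[0,1]$ and $\varepsilon>0$. There are a time $t_*<B$, a function $g$ from latent states to $[0,B]$, and a randomized procedure, called a probe, such that:*

1. *The probe lasts between $1$ and $B$ steps, and its running surplus is never below $-1$.*
2. *Started with latent distribution $\nu$, its expected surplus is at least $\nu g/n-1$.*
3. *$\pi\mathsf T^{t_*}g\ge\varepsilon^2B/2$.*

*Proof.* Consider a reference experiment in which $S_0\sim\pi$ is revealed to the agent. Choose a deterministic strategy for it with expected reward at least $(\theta+\varepsilon)B$. Let $X_t$ be the surplus after $t$ steps, so $\mathbb EX_B\ge\varepsilon B$.

For $t<B$, let $\tau_t$ be the first later time at which $X$ is below $X_t$, or $B$ if there is none. Put $Y_t=X_{\tau_t}-X_t$. We claim that, on every trajectory,

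$$\sum_{t<B}Y_t^+\ge\tfrac12(X_B^+)^2,\tag{A3}$$

where $x^+=\max(x,0)$. For $y\in[0,X_B)$, let $t(y)<B$ be the last time at which $X\le y$. Then $\tau_{t(y)}=B$, so $Y_{t(y)}\ge X_B-y$. Increments are at most $1$, so $y\in[X_{t(y)},X_{t(y)}+1)$. Each $t$ therefore equals $t(y)$ for a set of $y$ of length at most $1$. Integrating over $y$ proves Eq. (A3).

By Jensen's inequality, some $t_*<B$ has $\mathbb EY_{t_*}^+\ge\varepsilon^2B/2$. Define $g(z)=\mathbb E[Y_{t_*}^+\mid S_{t_*}=z]$, with $g(z)=0$ if the condition has probability zero. This gives property 3.

The probe guesses a latent state $z$ uniformly. It privately samples a record of $S_0$ and the first $t_*$ outcomes from the reference experiment, conditioned on $S_{t_*}=z$. If that event is null, it uses any record. It then continues the reference strategy from this record on the actual source. It stops when its own surplus becomes negative, or after $B-t_*$ steps. This gives property 1.

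With probability $\nu_z/n$, both the guess and the actual state equal $z$. If $g(z)>0$, the Markov property shows that the probe's surplus $Y$ then has the law of $Y_{t_*}$ given $S_{t_*}=z$. Hence $\mathbb EY^+\ge\nu g/n$. Since $Y\ge Y^+-1$, property 2 follows. ∎

A *trial* consists of idling for a uniformly random number of steps in $\{0,\dots,m-1\}$ and then running a probe. Its running surplus is at least $-m$. Started from state $s$, its expected surplus is at least

$$\frac1n\,e_s\bar{\mathsf T}_m\,g-m.\tag{A4}$$

## Appendix B: Synchronization Without Mixing

**Proposition 1.** *For every $L\ge1$ and every $\eta$,*

$$U_L(\eta)-V_L(\eta)\le64\,n\,L^{1-1/(25n)}.$$

### 1. Choosing a time scale

**Lemma 2.** *Let $0<\delta\le1$ and $K\ge1$, and let $R\ge20000K/\delta^4$ be an integer. There are $m\in\{1,R,\dots,R^{n-1}\}$ and a stochastic matrix $P$ commuting with $\mathsf T$ such that*

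$$\|\bar{\mathsf T}_m-P\|\le\delta,\qquad\|P\mathsf T-P\|\le\frac{\delta}{Km}.$$

*Proof.* For $z>0$, let $A_z=z(zI+I-\mathsf T)^{-1}$. This matrix is stochastic, commutes with $\mathsf T$, and satisfies

$$A_z(I-\mathsf T)=z(I-A_z).\tag{B1}$$

The matrix-forest theorem [17, Propositions 1–3], applied to the Laplacian $I-\mathsf T$, gives numbers $b_k\ge0$ and stochastic matrices $P_k$, all independent of $z$, with

$$A_z=\frac{\sum_{k=1}^nb_kz^kP_k}{\sum_{k=1}^nb_kz^k}.$$

The logarithm of each nonzero term $b_kz^k$ is affine in $\ln z$. The largest term therefore changes at no more than $n-1$ values of $z$.

For each candidate $m$, put $x=8/(\delta m)$, $y=\delta/(8Km)$ and $c=\delta/17$. The interval $[cy,x/c]$ has endpoint ratio $18496K/\delta^4<R$, so the $n$ intervals are disjoint. Choose $m$ so that one term, with index $k$, is largest throughout its interval.

For $z\in[y,x]$, comparing terms at $cz$ and at $z/c$ gives $b_lz^l\le c^{|l-k|}b_kz^k$. The other terms thus have total relative weight at most $2c/(1-c)\le\delta/8$. It follows that $\|A_z-P_k\|\le\delta/4$, and so $\|A_x-A_y\|\le\delta/2$.

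Set $P=A_y$. Equation (B1) gives $\|P\mathsf T-P\|\le2y\le\delta/(Km)$. Using also $\|\bar{\mathsf T}_m(I-\mathsf T)\|\le2/m$,

$$\|\bar{\mathsf T}_m-P\|\le\|\bar{\mathsf T}_m(I-A_x)\|+\|A_x-A_y\|+\|\bar{\mathsf T}_mP-P\|\le\frac2{mx}+\frac\delta2+2ym\le\delta.\qquad∎$$

Now fix $\varepsilon\le\frac12$ with $1/\varepsilon$ an integer. Apply Lemma 2 with

$$\delta=\frac{\varepsilon^5}{80n},\qquad K=\frac{16n^3}{\varepsilon^5},\qquad R=\Big(\frac{4n}{\varepsilon}\Big)^{25},$$

and put

$$B=\frac{4nm}{\varepsilon^2},\qquad N=Km=\frac{4n^2B}{\varepsilon^3}.$$

For $0\le t\le N$, telescoping gives

$$\|P\mathsf T^t-P\|\le\delta,\qquad\|\bar{\mathsf T}_mP-P\|\le\delta,\qquad\|\bar{\mathsf T}_m\mathsf T^t-P\|\le2\delta.\tag{B2}$$

Write $\Phi(s)=e_sP$. This is the distribution to which the source relaxes from $s$ at the chosen scale. The next lemma shows that it rarely changes much during $N$ steps.

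**Lemma 3.** *Let $S_0\sim\eta\bar{\mathsf T}_m$. Call a state $s$ good if $\|\Phi(s)-\Phi(S_0)\|\le\varepsilon^2/4+\delta$. With probability at least $1-\varepsilon$, all of $S_0,\dots,S_N$ are good.*

*Proof.* Write the Doob decomposition $\Phi(S_t)=\Phi(S_0)+M_t+D_t$, where $M_t$ is a martingale starting at zero. Each drift increment is a row of $\mathsf TP-P$, so $\|D_t\|\le\delta$ for $t\le N$.

By Eq. (B2), the laws of $S_0$ and $S_N$ differ by at most $3\delta$ in $\ell_1$ norm. Orthogonality of martingale increments and $\|\Phi\|_2\le1$ give

$$\mathbb E\|M_N\|_2^2=\mathbb E\|\Phi(S_N)-D_N\|_2^2-\mathbb E\|\Phi(S_0)\|_2^2\le3\delta+\tfrac32\delta\le5\delta.$$

Since $\|M_t\|^2\le n\|M_t\|_2^2$, Doob's maximal inequality gives

$$\Pr\Big(\max_{t\le N}\|M_t\|>\varepsilon^2/4\Big)\le80n\delta/\varepsilon^4=\varepsilon.\qquad∎$$

### 2. Proof of Proposition 1

Define $u(s)=U_B(\Phi(s))/B\in[0,1]$.

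*The informed agent.* For each $k\in\{0,\dots,m-1\}$, Eq. (A2) and nonnegativity of rewards give

$$U_N(\eta)\le k+\sum_{j<N/B}U_B(\eta\mathsf T^{k+jB}).$$

Average over $k$, and use linearity of $U_B$ and Eq. (B2):

$$U_N(\eta)\le m+N(\eta u+\delta).\tag{B3}$$

*The uninformed agent.* For each latent state $s$, set $\theta_s=(u(s)-2\varepsilon)^+$. If $\theta_s>0$, a *trial of type $s$* uses the probe of Lemma 1 with $\pi=\Phi(s)$ and $\theta=\theta_s$. If $\theta_s=0$, it is a single idle step. Every trial lasts at most $2B$ steps.

The agent first idles for a uniformly random number of steps in $\{0,\dots,m-1\}$. Reset the clock at that point, so that $S_0\sim\eta\bar{\mathsf T}_m$. By Eq. (B2),

$$\mathbb E\theta_{S_0}\ge\eta u-\delta-2\varepsilon.\tag{B4}$$

The agent then goes through the types in order of decreasing $\theta_s$. It repeats trials of its current type. It drops that type permanently when, at the end of a trial, the type's accumulated surplus is below $-H$, where $H=\varepsilon N/n$. If all types have been dropped, it idles.

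The accumulated surplus of each type is at least $-H-m$ at all times. Suppose that type $S_0$ is not dropped before time $N$. Every type used then has target at least $\theta_{S_0}$, so the total reward is at least

$$N\theta_{S_0}-n(H+m)\ge N\theta_{S_0}-2\varepsilon N.\tag{B5}$$

We now bound the probability that type $S_0$ is dropped. Consider a trial of this type that starts at a good state $s$. If $\theta_{S_0}=0$, its surplus is nonnegative. Otherwise,

$$\|e_s\bar{\mathsf T}_m-\Phi(S_0)\mathsf T^{t_*}\|\le\delta+(\varepsilon^2/4+\delta)+\delta\le\varepsilon^2/2.$$

Property 3 of Lemma 1 then gives $e_s\bar{\mathsf T}_mg\ge\varepsilon^2B/4$. By Eq. (A4), the expected surplus is at least $\varepsilon^2B/(4n)-m=0$.

Let $\Xi_k$ be the surplus of the $k$th trial if that trial has type $S_0$ and starts at a good state before time $N$. Otherwise let $\Xi_k=0$. For this definition, allow the last trial to finish after time $N$. Given the entire past at the start of trial $k$, including latent states, $\Xi_k$ has nonnegative mean. A surplus is bounded in absolute value by the trial's duration, so

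$$\sum_k\Xi_k^2\le2B(N+2B)\le4BN.$$

Subtracting the conditional means gives a martingale that lies below the partial sums of $\Xi_k$ and has variance at most $4BN$. By Kolmogorov's inequality, some partial sum falls below $-H$ with probability at most $4BN/H^2=\varepsilon$. Together with Lemma 3, this shows that type $S_0$ is dropped before time $N$ with probability at most $2\varepsilon$.

Rewards are nonnegative even on that event. Counting the initial idling within the horizon costs at most $m$. Equations (B4) and (B5) therefore give

$$V_N(\eta)\ge N(\eta u-\delta-6\varepsilon)-m.$$

Comparing with Eq. (B3),

$$U_N(\eta)-V_N(\eta)\le6\varepsilon N+2\delta N+2m\le7\varepsilon N\quad\text{for every }\eta.$$

*Arbitrary horizons.* Split $L$ into blocks of length $N$ and a remainder. Equation (A2) gives $U_L-V_L\le7\varepsilon L+N$. Since $N/\varepsilon\le R^n$, this is at most $8\varepsilon L$ whenever $L\ge(4n/\varepsilon)^{25n}$.

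If $L^{1/(25n)}\ge8n$, take $1/\varepsilon=\lfloor L^{1/(25n)}/(4n)\rfloor$. Then $\varepsilon\le8nL^{-1/(25n)}$, which proves the proposition. Otherwise the claimed bound exceeds $L$ and is immediate. ∎

## Appendix C: Proof of Theorem 1

Proposition 1 and Eq. (A1), with $\kappa=1/L$, give $J_L\le64n\ln(dL)L^{1-1/(25n)}+2$. This implies Eq. (2).

Next, Eq. (A2) and $0\le F_t\le G_t\le t\ln d$ give, with $k=\lfloor L/B\rfloor$,

$$\sum_{j<k}F_B(\mu\mathsf T^{jB})\le F_L(\mu)\le\sum_{j<k}G_B(\mu\mathsf T^{jB})+(L-kB)\ln d.\tag{C1}$$

The two sums differ by at most $kJ_B$. The right side divided by $L$ converges, because $G_B$ is linear and the averages of the powers of $\mathsf T^B$ converge. The upper and lower limits of $F_L/L$ thus differ by at most $J_B/B$. Letting $B\to\infty$ proves that $f$ exists.

By Eq. (2), $f$ is also the limit of $G_L/L$, so it is linear in $\mu$. The inequalities $F_{L+1}(\mu)\ge F_L(\mu\mathsf T)$ and $G_{L+1}(\mu)\le\ln d+G_L(\mu\mathsf T)$ give $f(\mu)=f(\mu\mathsf T)$. Hence $f(\mu)=f(\mu\Pi)$. Applying Eq. (C1) to the stationary distribution $\pi=\mu\Pi$ proves Eq. (3).

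Finally, suppose that $\mathsf T$ is irreducible and $\bar{\mathsf T}_m\ge\Pi/2$. Put $\varepsilon=2\sqrt{nm/B}$ and take any $0\le\theta<U_B(\pi)/B-\varepsilon$. Since $\pi\mathsf T^{t_*}=\pi$ and $g\ge0$, Eq. (A4) shows that a trial has expected surplus at least $\varepsilon^2B/(4n)-m=0$ from every state.

An agent that repeats these trials has nonnegative expected surplus over all trials begun before time $L$. Thus $V_L\ge\theta L-m-B$, and

$$\liminf_LV_L/L\ge U_B(\pi)/B-2\sqrt{nm/B}.$$

This also holds trivially if no such $\theta$ exists. Equation (A1), with $\kappa=1/B$, now gives Eq. (4). ∎

## Appendix D: Constructing the Agent

### 1. Optimizing one block

For a $B$-step strategy, let $\alpha_s$ be its expected work from latent state $s$. We call $\alpha$ its *work vector*. The following lemma adds a standard error analysis [4] to the backward iteration of Ref. [2].

**Lemma 4.** *Given $B$, $\zeta\in(0,1)$ and $\eta$, one can construct a strategy with $(ndB/\zeta)^{O(n)}$ memory states and $(\zeta/8)$-truncated actions such that*

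$$\eta\alpha\ge F_B(\eta)-\zeta B.$$

*The strategy, and $\alpha$ to accuracy $\zeta B$, are computed in time $(ndB/\zeta)^{O(n+d^2)}\mathrm{poly}(b)$.*

*Proof.* Truncation with $\kappa=\zeta/8$ loses at most $\zeta B/4$. Let $\xi>0$ be a resolution to be fixed below.

Choose a finite set of truncated actions that approximates every truncated action in two respects. Corresponding projectors differ by at most $\xi/d$ in operator norm, and corresponding work values differ by at most $\xi$. A set of size $(d/(\kappa\xi))^{O(d^2)}$ suffices. Rational projectors are obtained by rounding basis vectors and orthogonalizing them, and the eigenvalues can be chosen rational and distinct.

Replace every action of a strategy by its approximation. The two outcome sequences can be coupled to agree except with probability $B\xi$. Total work ranges over an interval of length $B\Delta$, so the loss is at most $B\xi+B^2\Delta\xi$.

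Now take a belief grid of size $(n/\xi)^{O(n)}$ with $\ell_1$ rounding error at most $\xi$. Run backward iteration, rounding each Bayesian update to the grid. After an outcome of zero predicted probability, move to an arbitrary grid point. The resulting strategy stores only the time and a grid point.

The value of any $t$-step truncated strategy is $t\Delta/2$-Lipschitz in the belief, and so is the optimal value for the finite action set. Each rounding therefore changes either continuation value by at most $B\Delta\xi$. By induction on the remaining time, the computed value is within $B^2\Delta\xi$ of both the optimum for these actions and the actual value of the constructed strategy.

Rounding $\eta$, and carrying out each step to accuracy $\xi$, adds an error $O(B\Delta\xi)$. Taking $\xi$ to be a small constant times $\zeta/(B\Delta)$ proves the guarantee. The work vector follows from the backward recursion $\alpha=\sum_i\mathsf T^{a,i}(w_i\mathbf 1+\alpha^{(i)})$, where $\alpha^{(i)}$ belongs to the memory state reached after outcome $i$. ∎

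### 2. Proof of Theorem 2

Set $\zeta=\varepsilon/(8n)$ and $\Delta=\ln(8d/\zeta)$. By Eq. (2), we can choose $B=(nd/\varepsilon)^{O(n)}$, independently of the source, with $J_B\le\zeta B$.

Apply Lemma 4 to the uniform distribution. The numbers $F_B(e_s)-\alpha_s$ are nonnegative, and their average is at most $J_B+\zeta B\le2\zeta B$. Consequently,

$$0\le F_B(e_s)-\alpha_s\le\varepsilon B/4\quad\text{for every }s.\tag{D1}$$

The agent restarts this strategy every $B$ steps. Its expected work from the complete blocks is

$$\widehat W_L=\mu\sum_{j<\lfloor L/B\rfloor}\mathsf T^{jB}\alpha.$$

Equations (C1) and (D1) give

$$0\le F_L(\mu)-\widehat W_L\le\varepsilon L/4+B\ln d.$$

Including the incomplete final block, the agent falls short of $F_L(\mu)$ by at most $\varepsilon L/4+B\Delta$. Both errors are at most $\varepsilon L/2$ when $L\ge4B\Delta/\varepsilon$. For smaller $L$, apply Lemma 4 directly with horizon $L$, belief $\mu$ and accuracy $\varepsilon/2$.

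Repeated doubling evaluates $\widehat W_L$ with $O(\log L)$ matrix operations. Powers of a stochastic matrix amplify rounding errors only polynomially in $L$, so $O(\log(ndL/\varepsilon))$ bits of precision suffice.

For the rate, compute $\pi=\mu\Pi$ by exact linear algebra. Equations (3) and (D1) give $0\le f(\mu)-\pi\alpha/B\le\varepsilon/4$. The time and memory bounds follow from Lemma 4. ∎

### 3. Proof of Corollary 1

Keep $\varepsilon$, $B$ and $\Delta$ as above, and pad smaller sources to $n$ states. A source is determined by $\Omega$, which has at most $n^2d^2$ real parameters. Hence there is a set of $\mathcal N=(nd/\varepsilon)^{O(n^3d^2)}$ sources such that every $\Omega$ has a representative $\Omega'$ with

$$\max_s\sum_{s'}\|\Omega_{ss'}-\Omega'_{ss'}\|_{\rm tr}\le\frac{\varepsilon}{B\Delta}.$$

By coupling, the work vectors of any truncated $B$-step strategy on $\Omega$ and on $\Omega'$ differ entrywise by at most $\varepsilon B$. For each representative, choose a strategy satisfying Eq. (D1). Allowing for truncation, the strategy chosen for $\Omega'$ earns at least $F_B(e_s)-3\varepsilon B$ on $\Omega$, from every state $s$.

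Treat these $\mathcal N$ strategies as the arms of a bandit, with one choice per block. Actions do not affect the latent path. We may therefore sample that path in advance, together with the reward of each arm in each block.

For any fixed table of rewards in $[0,1]$, the Exp3 algorithm has expected regret at most $3\sqrt{k\mathcal N\ln\mathcal N}$ over $k$ rounds against every fixed arm [18]. Run it on the complete blocks, and use the zero-work target $I/d$ on the remainder. By Eq. (C1), the expected deficit from $F_L(\mu)$ is at most

$$3\varepsilon L+B\ln d+3\Delta\sqrt{BL\,\mathcal N\ln\mathcal N}.$$

Taking $\varepsilon=L^{-c/(n^3d^2)}$, with $c$ a sufficiently small universal constant, proves the corollary. ∎

## Appendix E: Proof of Theorem 3

### 1. A game against chance

Consider Boolean variables $z_1,\dots,z_v$ that are assigned in order. Each is either *random*, set by a public fair coin, or *chosen* by a player who sees the earlier values. Given $C$ clauses with at most three variables each, let $\mathrm{OPT}$ be the largest expected number of satisfied clauses.

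It is PSPACE-hard to distinguish $\mathrm{OPT}=C$ from $\mathrm{OPT}\le C-\frac12$. Indeed, every PSPACE language has a public-coin interactive proof with perfect completeness and soundness error at most $\frac12$ [19]. Encode the verifier's final check by clauses, with the auxiliary variables chosen last. Stronger gaps for such games are known [20], but we do not need them.

Replace each clause by the at most seven conjunctions that describe its satisfying assignments. Exactly one of these *terms* is true when the clause is satisfied, and none is true otherwise. Add always-false null terms until there are $2^q$ terms, where $2^q=O(C)$. Then $\mathrm{OPT}$ is the largest expected number of true terms.

### 2. The source

The source runs independent rounds of length $\ell=v+q+1$. At the start of a round, it secretly selects a uniformly random term $D$. At step $j\le v$, it acts as follows.

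- If $z_j$ is random, it draws $z_j$ and emits $|z_j\rangle$.
- If $z_j$ is chosen and occurs in $D$, it draws a fair bit $k_j$. It encodes $k_j$ in the $Z$ basis if $D$ requires $z_j=1$, and in the $X$ basis otherwise.
- If $z_j$ is chosen and does not occur in $D$, it emits a random $Z$-basis state.

It next emits the $q$ bits of the index of $D$ in the $Z$ basis. Finally, if $D$ is not null and all its random literals are true, it emits $|\bigoplus_jk_j\rangle$. Otherwise it emits a random $Z$-basis state.

The latent state needs to hold only the position, the term, the running parity and one flag. Thus $n=O(2^q\ell)$. The chain is irreducible on its reachable states. From any state, the next $2\ell$ steps contain a complete round, so $\bar{\mathsf T}_{2\ell}\ge\Pi/2$.

**Lemma 5.** *This source has $f=\mathrm{OPT}\,\ln2/(2^q\ell)$.*

*Proof.* For the lower bound, the agent follows an optimal strategy for the game. It reads the random variables and the index in the $Z$ basis. At a chosen variable, it uses the $Z$ basis for value $1$ and the $X$ basis for value $0$. Targets arbitrarily close to $I/2$ make the cost of these readings negligible. If $D$ is true, the agent knows the final qubit and extracts $\ln2$. Otherwise it uses the target $I/2$.

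For the upper bound, reveal each random variable and each index bit to the agent just after the corresponding step. This can only help it. Earlier rounds supply only independent randomness, so it suffices to consider one round with that randomness fixed.

At a chosen variable, let $\vec n_j$ be the Bloch axis of the agent's basis and let $o_j=\pm1$ be the outcome. If the variable occurs in $D$, then given $D$ and the past,

$$\Pr(k_j,o_j)=\tfrac14\big(1+(-1)^{k_j}o_jb_j\big).$$

Here $b_j=n_j^z$ or $b_j=n_j^x$, according to the encoding basis. If the variable does not occur in $D$, the outcome is a fair coin.

Multiplying these conditional probabilities shows two things. First, the agent's record of the first $v$ steps is independent of $D$. Second, given that record and $D$, the signs $(-1)^{k_j}$ are independent with means $o_jb_j$.

In particular, each of the first $v+q$ qubits is maximally mixed given the preceding record, and yields expected work at most zero. The last qubit has conditional Bloch length $\beta_D=\prod_j|b_j|$ if $D$ is not null and its random literals are true. Otherwise $\beta_D=0$. Its expected work is at most $\varphi(\beta_D)$, where

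$$\varphi(\beta)=\frac{1+\beta}2\ln(1+\beta)+\frac{1-\beta}2\ln(1-\beta)=\sum_{k\ge1}\frac{\beta^{2k}}{2k(2k-1)}\le\beta^2\ln2.\tag{E1}$$

A player in the game can simulate the agent's first $v$ steps, because their record does not depend on $D$. At each chosen variable, let the player set $z_j=1$ with probability $(n_j^z)^2$, using fresh randomness. It then sets $z_j=0$ with probability at least $(n_j^x)^2$. Given the simulated record, each term $D$ is true with probability at least $\beta_D^2$. Hence $\sum_D\mathbb E\beta_D^2\le\mathrm{OPT}$, and the expected work per round is at most $2^{-q}\,\mathrm{OPT}\ln2$. ∎

Accuracy $\varepsilon=1/(8\cdot2^q\ell)$ now distinguishes the two cases of the game. This proves both hardness statements.

For membership in PSPACE, Eq. (4) reduces the problem to approximating $G_B(\pi)$ for a polynomially bounded $B$. Evaluate the recursion in Lemma 4 depth first, without storing its table. Its depth is $B$, and each belief, action and value needs polynomially many bits. ∎

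## Appendix F: Divergence of the Synchronization Cost

We prove Eq. (5) by a change of measure in the manner of Lai and Robbins [21]. Label the two latent states $0$ and $1$. A basis with Bloch axis $\vec n$ has outcome biases $b_0=n_z/2$ and $b_1=(n_z+n_x)/2$. An informed agent earns $\varphi(1/2)$ or $\varphi(1/\sqrt2)$ per step, with $\varphi$ as in Eq. (E1).

That series gives $\varphi(\beta)-\varphi(\beta')\ge(\beta^2-\beta'^2)/2$ for $|\beta'|\le\beta$. In state $0$, a step therefore loses at least $n_x^2/8$ in expectation. In state $1$, a step with $|n_x|\le1/5$ loses at least $7/100$, and no step has negative expected loss.

Fix a strategy. Let $R_0,R_1$ be its total expected losses in the two states, and let $\mathbb P_0,\mathbb P_1$ be the laws of its record. The relative entropy of one outcome is at most the $\chi^2$ divergence,

$$\frac{(b_0-b_1)^2}{1-b_1^2}\le\frac{n_x^2}2.$$

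The chain rule thus gives $D(\mathbb P_0\|\mathbb P_1)\le4R_0$.

Let $E$ be the event that more than half of the axes have $|n_x|>1/5$. Then $R_0\ge L\,\mathbb P_0(E)/400$ and $R_1\ge L\,\mathbb P_1(E^c)/400$. The Bretagnolle–Huber inequality [22] states that $\mathbb P_0(E)+\mathbb P_1(E^c)\ge\frac12e^{-D(\mathbb P_0\|\mathbb P_1)}$. Consequently,

$$R_0+R_1\ge\frac L{800}\,e^{-4(R_0+R_1)}.$$

It follows that $R_0+R_1\ge(\frac14-o(1))\ln L$, uniformly over strategies. For the uniform prior, $G_L-F_L$ is the infimum of $(R_0+R_1)/2$, which proves Eq. (5). ∎
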